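# Thrifty Strategies for Multistage Robust Set Cover: the Optimal Ratio and the Number of Stages Needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multistage $k$-robust set cover, the demands are narrowed down day by day while the sets become more expensive. For $n$ elements and $m$ sets, Gupta, Nagarajan and Vazirani gave an $O(\log m+\log n)$-approximation that is *thrifty*: it buys on only two days. We give a thrifty $O(\log n+\log m/\log\log m)$-approximation for any number of stages, which matches the hardness of approximation. For $m\le n^{\ln\ln n}$ the ratio is $(1+o(1))\ln n$, as for ordinary set cover.

We also determine what further days can achieve when running time is unrestricted. To guarantee ratio $O(\log n+(\log m)^{1/a})$, it is necessary and sufficient to buy on $a\ln a\pm O(a)$ days. With two days, a loss of $\Omega(\log m/(\log\log m)^3)$ is unavoidable. This rules out the possibility, raised by the same authors, that thrifty strategies are always within a constant factor of optimal.

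## 1 Introduction

A planner must cover certain elements but learns only gradually which ones. Buying early wastes money on elements that later drop out, and buying late means higher prices.

The model is that of Gupta, Nagarajan and Vazirani [8]. There is a universe $U$ of $n$ elements and a family $\mathcal F$ of $m$ sets with costs $c(S)\ge0$. There are also integers $n=k_0\ge k_1\ge\dots\ge k_T\ge1$ and inflation factors $1=\lambda_0\le\dots\le\lambda_T$. On each day $j\ge1$ an adversary reveals a set $A_j$ of $k_j$ elements, and $A_0=U$. An element is *active* while it belongs to every set revealed so far. Buying $S$ on day $j$ costs $\lambda_jc(S)$.

A strategy must cover all elements that remain active at the end. Its cost is its worst-case total payment, and $\mathsf{Opt}$ is the least cost of a strategy. A strategy *uses* a day if it buys something on that day for some sequence of revelations. It is *thrifty* if it uses at most two days.

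**Our Results.** The main theorem of [8] is a thrifty $O(\log m+\log n)$-approximation. With $\ell=\ln(mn)$, Theorem 2.1 improves the ratio to
$$(1+o(1))\,\rho,\qquad \rho:=\max\Big\{\ln n,\ \frac{\ell}{\ln(\ell^2/\ln n)}\Big\}=O\Big(\log n+\frac{\log m}{\log\log m}\Big).$$
This closes the gap to the hardness result of Feige et al. [6]. When $m\le n^{\ln\ln n}$ the ratio is $(1+o(1))\ln n$, and the leading constant is optimal unless P = NP [3]. When $\ln n=(\ln m)^{o(1)}$ the ratio is $(\frac12+o(1))\ln m/\ln\ln m$.

A remark in [8, Appendix B.1] leaves open whether a thrifty strategy of cost $O(\mathsf{Opt})$ always exists. The answer is no: two days can lose a factor $\Omega(\log m/(\log\log m)^3)$ (Theorem 4.2). No fixed number of days suffices either. Theorems 3.1 and 4.1 show that ratio $O(\log n+(\log m)^{1/a})$ takes $a\ln a\pm O(a)$ days. Thus, up to an additive $O(\log n)$, the price of using only $s$ days is
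$$(\log m)^{(1+o(1))(\ln s)/s},$$
where the $o(1)$ tends to zero as the constant $s$ grows.

Theorem 3.1 is an existence result. Appendix A shows that it cannot be made efficient, under a standard assumption. We do not determine the best constant in the second term of $\rho$, nor whether Theorem 3.1 needs its $\log n$ term.

**Related Work.** Dhamdhere et al. [2] began the study of approximation algorithms for demand-robust covering. Feige et al. [6] introduced the two-stage $k$-robust model and proved an $O(\log m\log n)$ upper bound and $\Omega(\log n+\log m/\log\log m)$ hardness. Gupta, Nagarajan and Ravi [7] reached $O(\log m+\log n)$ for two stages. They cover the expensive elements first and analyze this by sampling from an LP dual. We use both ideas.

El Housni and Goyal [4] sharpened that analysis to get $O(\log m/\log\log m)$ for *fractional* two-stage covering. Rounding their solution directly multiplies the ratio by $\log n$. The multistage analysis of [8] merges days of similar inflation and applies the lemma of [7] inductively. We instead play one random adversary against all days at once.

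**Notation.** Let $p(e)$, the *price* of $e$, be the least cost of a set containing $e$. Put
$$N(\tau)=\{e:p(e)>\tau\},\qquad \kappa=\min_j\lambda_jk_j,$$
so that $1\le\kappa\le n$. Let $\mathsf{LP}(X)$ be the cost of a cheapest fractional cover of $X$. By duality, $\mathsf{LP}(X)\ge D>0$ exactly when some distribution $\mu$ on $X$ has $\mu(S)\le c(S)/D$ for all $S$. The greedy cover $\mathsf{Greedy}(X)$ costs at most $H_n\mathsf{LP}(X)$, where $H_n\le1+\ln n$ is the harmonic number [1].

Fix an optimal strategy $\Phi^*$ that never buys a set twice. To *show* a set of at most $k_j$ elements on day $j$ means to reveal it, padded to size $k_j$ by a fixed rule.

Since $\mathsf{Opt}\ge\max_ep(e)$, covering everything on day 0 costs at most $n\,\mathsf{Opt}$. So in the upper bounds we may assume that $\mathsf{Opt}>0$, that $n\ge2$, and that $\ell$ is large.

If $Z$ is a sum of independent $[0,1]$-valued variables with mean at most $\nu$, the Chernoff bounds give
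$$\Pr[Z>(1+\varepsilon)\nu]\le e^{-\varepsilon^2\nu/3},\qquad \Pr[Z\ge u]\le(e\nu/u)^u,\qquad \Pr[Z>2\nu+u]\le e^{-u},\tag{1}$$
for $0<\varepsilon\le1$, $u\ge\nu$ and $u\ge0$ respectively.

## 2 An Optimal Thrifty Algorithm

**Theorem 2.1.** *For every $T$, a deterministic polynomial-time thrifty algorithm for multistage $k$-robust set cover has ratio $(1+o(1))\rho$. The $o(1)$ term tends to zero as $mn\to\infty$, uniformly in all other parameters.*

Set $\varepsilon=1/\lceil\ln\ell\rceil$ and $R=\varepsilon^3\ell$. Since $\rho\ge\ell/(3\ln\ell)$, we have $R\ln\ell=o(\rho)$ and $H_n\le(1+o(1))\rho$.

Call day $t$ *cheap* if $\lambda_t\le R$ and $\lambda_tk_t\le R\kappa$. If there is a cheap day, let $t$ be one and put $\omega=\ell^{-2}$. Otherwise let $t$ satisfy $\lambda_tk_t=\kappa$ and put $\omega=1$. Choose $\tau\ge0$ to minimize
$$c(\mathsf{Greedy}(N(\tau)))+\omega\kappa\tau.\tag{2}$$
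It suffices to try $0$ and the $n$ prices. The strategy makes two purchases.

> Day $0$: buy $\mathsf{Greedy}(N(\tau))$.
>
> Day $t$: buy $\mathsf{Greedy}(A_t\setminus N(\tau))$.

This is feasible, so the theorem follows from the next two lemmas.

**Lemma 2.2.** *If there is a cheap day, the strategy costs at most $((1+2\varepsilon)H_n+O(R\ln\ell))\,\mathsf{Opt}$.*

**Lemma 2.3.** *If there is no cheap day, the strategy costs at most $(1+o(1))\rho\,\mathsf{Opt}$.*

**Bounds on fractional covers.** We prepare four claims.

**Claim 2.4.** *Every $X\subseteq U$ satisfies $\mathsf{LP}(X)\le\max\{1,|X|/\kappa\}\,\mathsf{Opt}$.*

*Proof.* Order a nonempty $X$ uniformly at random. Let $X_j$ consist of its first $\min\{k_j,|X|\}$ elements, and show $X_j$ to $\Phi^*$ on day $j$. Put
$$x_S=\sum_j\frac{|X|}{|X_j|}\Pr[S\text{ is bought on day }j].$$
The first element is always covered, and given $X_0,\dots,X_j$ it is uniform in $X_j$. Hence, for $e\in X$,
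$$\frac1{|X|}=\Pr[e\text{ is first}]\le\sum_j\sum_{S\ni e}\frac{\Pr[S\text{ is bought on day }j]}{|X_j|}.$$
So $x$ covers $X$ fractionally. The cost bound follows from $|X|/|X_j|\le\lambda_j\max\{1,|X|/\kappa\}$. ∎

The next claim is the dual sampling of [7] with accuracy $\varepsilon$.

**Claim 2.5.** *Let $\theta>0$ and $0\le D\le\mathsf{LP}(N(\theta))$. Some $C\subseteq N(\theta)$ has $|C|\le\lceil3\ell D/(\varepsilon^2\theta)\rceil$ and $\mathsf{LP}(C)\ge D/(1+\varepsilon)$.*

*Proof.* Assume $D>0$. Draw $z=\lceil3\ell D/(\varepsilon^2\theta)\rceil$ independent samples from a distribution $\mu$ on $N(\theta)$ with $\mu(S)\le c(S)/D$ for all $S$. A set $S$ meeting $N(\theta)$ has $zc(S)/D\ge3\ell/\varepsilon^2$. By (1), it receives more than $(1+\varepsilon)zc(S)/D$ samples with probability at most $e^{-\ell}<1/m$. In some outcome this happens for no set. The empirical distribution then certifies the bound for the set $C$ of samples. ∎

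**Claim 2.6.** *For $\tau_0=\ell^2\mathsf{Opt}/\kappa$ we have $\mathsf{LP}(N(\tau_0))\le(1+2\varepsilon)\mathsf{Opt}$.*

*Proof.* Otherwise Claim 2.5 with $D=(1+2\varepsilon)\mathsf{Opt}$ gives a set $C$ with $|C|\le\lceil\kappa/2\rceil\le\kappa$ and $\mathsf{LP}(C)>\mathsf{Opt}$. This contradicts Claim 2.4. ∎

**Claim 2.7.** *Fix the revelations on the days before $j_0$. Suppose they leave all of $X$ active and uncovered by $\Phi^*$, and that $\Phi^*$ pays at most $W>0$ from day $j_0$ onward in every continuation. Let $\delta>0$, $3\le\Lambda\le\ell^2$ and $\beta=(1+3\varepsilon)\ell/\ln\Lambda$. Assume that all prices in $X$ are at least $\beta W/\kappa$, and that each day $j\ge j_0$ satisfies*

- *(a) $\delta\lambda_j\ge6\Lambda$, or*
- *(b) $\delta\lambda_j\ge15$ and $\lambda_jk_j\ge R\kappa$.*

*Then $\mathsf{LP}(X)\le\delta W$.*

*Proof.* Otherwise there is a distribution $\mu$ on $X$ with $\mu(S)\le c(S)/(\delta W)$ for all $S$. Draw $e_1,\dots,e_n$ independently from $\mu$, and show $\{e_1,\dots,e_{k_j}\}$ on each day $j\ge j_0$. Let $Z_j(S)$ count the indices $i\le k_j$ with $e_i\in S$. Call a set $S$ meeting $X$ *overloaded* on day $j$ if
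$$Z_j(S)\ge u:=(1-\varepsilon)\lambda_jk_jc(S)/W.$$
The price condition gives $u\ge(1-\varepsilon)\beta\lambda_jk_j/\kappa$.

By (1), overload has probability at most $(2e/(\delta\lambda_j))^u$. Under (a) this is at most $\Lambda^{-(1-\varepsilon)\beta}\le e^{-(1+\varepsilon)\ell}$. Under (b) it is at most $e^{-\beta R/2}\le e^{-2\ell}$. A set overloaded on day $j$ is also overloaded on the first day $j'\ge j_0$ with $k_{j'}=k_j$, so at most $n$ days matter. The expected number of sets that are ever overloaded is therefore at most $mn\,e^{-(1+\varepsilon)\ell}<\varepsilon$.

Let $\phi_j$ be the purchase of $\Phi^*$ on day $j$. Permuting $e_1,\dots,e_{k_j}$ does not change $\phi_j$. Since $e_1$ must be covered,
$$1\le\sum_{j\ge j_0}\mathbb E\sum_{S\in\phi_j}\mathbf 1[e_1\in S]=\sum_{j\ge j_0}\mathbb E\sum_{S\in\phi_j}\frac{Z_j(S)}{k_j}.$$
The terms without overload total at most $1-\varepsilon$, because the payments total at most $W$. Every other term is at most 1, and each set is bought at most once. So the right side is less than 1, a contradiction. ∎

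**Proof of Lemma 2.2.** By Claim 2.6, the minimum of (2) is at most $((1+2\varepsilon)H_n+1)\mathsf{Opt}$. This bounds the first purchase, and it also gives $\tau\le3\ell^3\mathsf{Opt}/\kappa$.

Put $L=\max\{1,k_t/\kappa\}\mathsf{Opt}$, so that $\mathsf{LP}(A_t)\le L$ by Claim 2.4. When $u$ elements of $A_t\setminus N(\tau)$ remain, the greedy algorithm pays at most $\min\{L/u,\tau\}$ per newly covered element. Since $k_t\tau/L\le3\ell^3$, its total is at most
$$\int_0^{k_t}\min\{L/u,\tau\}\,du\le L\,(1+\ln(3\ell^3)).$$
Finally, $\lambda_tL\le R\,\mathsf{Opt}$ because day $t$ is cheap. ∎

**Proof of Lemma 2.3.** The second purchase costs at most $\lambda_tk_t\tau=\kappa\tau$. By the choice of $\tau$, the total cost is at most
$$H_n\mathsf{LP}(N(\theta))+\kappa\theta\qquad\text{for every }\theta\ge0.\tag{3}$$

*Case 1: $H_n\le R/15$.* Take $j_0=0$, $W=\mathsf{Opt}$, $\delta=R/H_n$ and $\Lambda=\delta R/6$. No day is cheap, so every day satisfies (a) or (b). Apply Claim 2.7 to $N(\theta)$ with $\theta=\beta\,\mathsf{Opt}/\kappa$. Then (3) is at most $(R+\beta)\mathsf{Opt}$. Moreover $\ln\Lambda=\ln(\ell^2/\ln n)-O(\ln\ln\ell)$, so $R+\beta\le(1+o(1))\rho$.

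*Case 2: $H_n>R/15$.* Take $\delta=\varepsilon$ and $\Lambda=\varepsilon^7R/6$. Both $\ln\Lambda$ and $\ln(\ell^2/\ln n)$ equal $\ln\ell\pm O(\ln\ln\ell)$, so again $\beta\le(1+o(1))\rho$. Also $\beta\ge\varepsilon\ell$.

Let $j_0$ be the first day with $k_{j_0}<\kappa/\varepsilon^6$. It exists because $k_t\le\kappa$. No day is cheap, so every $j\ge j_0$ has $\lambda_j>\varepsilon^6R$ and satisfies (a).

For $i=1,\dots,1/\varepsilon$, put
$$\theta_i=i\varepsilon\beta\,\mathsf{Opt}/\kappa,\qquad D_i=\min\{\mathsf{LP}(N(\theta_i)),\,3\,\mathsf{Opt}\}.$$
Claim 2.5 gives $C_i\subseteq N(\theta_i)$ with $\mathsf{LP}(C_i)\ge D_i/(1+\varepsilon)$ and $|C_i|\le10\kappa/\varepsilon^4$. The union of the $C_i$ has at most $\kappa/\varepsilon^6$ elements, so we can show it on every day before $j_0$. Let $\mathcal G$ be the collection that $\Phi^*$ buys on those days.

Choose the least $i\ge1$ with $W:=i\varepsilon\,\mathsf{Opt}\ge\mathsf{Opt}-c(\mathcal G)$. Claim 2.7, applied to the part of $C_i$ not covered by $\mathcal G$, gives $\mathsf{LP}(C_i)\le c(\mathcal G)+\varepsilon\,\mathsf{Opt}$. Hence $D_i<3\,\mathsf{Opt}$, and so $D_i=\mathsf{LP}(N(\theta_i))$. As $c(\mathcal G)+W\le(1+\varepsilon)\mathsf{Opt}$, the value of (3) at $\theta_i$ is at most
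$$(1+\varepsilon)H_n\big(c(\mathcal G)+\varepsilon\,\mathsf{Opt}\big)+\beta W\le(1+\varepsilon)(1+2\varepsilon)\max\{H_n,\beta\}\,\mathsf{Opt}.\qquad∎$$

## 3 Strategies That Use More Days

**Theorem 3.1.** *Fix an integer $a\ge2$. Every instance has a strategy that uses at most $a\ln a+O(a)$ days and costs $O_a(\log n+(\log m)^{1/a})\,\mathsf{Opt}$.*

Let $g$ be the least power of two with $g^a\ge\ell$. We may assume $g\ge4$. We prove the ratio $O_a(\log n)+g(\log\ell)^{O_a(1)}$. Applying this with $a+1$ in place of $a$ gives the theorem. The symbol $\lesssim$ hides factors that depend only on $a$.

The plan is as follows. If our strategy fails, we obtain a string of elements whose intervals are expensive to cover on the selected days. Randomly thinning this string at $a$ different scales makes it expensive on *all* days. The next lemma, which is also used in Section 4, turns such a string into a lower bound.

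**Lemma 3.2.** *Consider a finite set of positions, a fraction $\alpha$ of which carry an element of $U$. Let $\mathcal P_0,\dots,\mathcal P_T$ be successively finer partitions of the positions, where the parts of $\mathcal P_j$ have size at most $k_j$. Let $\Phi$ be a strategy. Suppose that for each day $j$ used by $\Phi$, each part of $\mathcal P_j$ and each set $S$, at most a fraction $\lambda_jc(S)/V$ of the part carries elements of $S$. Then $\Phi$ costs at least $\alpha V$.*

*Proof.* Pick a position uniformly at random. On day $j$, show the elements carried by its part in $\mathcal P_j$. That part determines the purchase $\phi_j$, and the position is uniform within it. If the position carries an element, the element must be covered. Hence $\alpha\le\mathbb E\sum_j\lambda_jc(\phi_j)/V$. ∎

**Choosing the days.** Put $b_0=0$ and $b_q=b_{q-1}+a+q$ for $q=1,\dots,a$. Choose integers $0=\gamma_0<\gamma_1<\dots<\gamma_I=b_a$ that include every $b_q$ and advance by at most $q$ between $b_{q-1}$ and $b_q$. Then $\gamma_1=1$, and we can arrange that
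$$I\le\sum_{q=1}^a\lceil(a+q)/q\rceil\le a\ln a+3a.$$
For $1\le i\le I$, let $t_i$ be the first day with $\lambda_{t_i}k_{t_i}\le g^{\gamma_i}\kappa$. The strategy will use only the days $0\le t_I\le\dots\le t_1$.

Let $V=C\,\mathsf{Opt}$, where $C\ge1$ depends only on $a$ and is fixed at the end. The constants in $\lesssim$ will not depend on $C$.

**Words.** We consider strings of elements and blanks. For such a string $\sigma$, let $|\sigma|$ be its length and $\sigma(S)$ the number of its entries that lie in $S$.

A *$0$-word* is a single element. To form an *$i$-word*, concatenate one or more element-disjoint $(i-1)$-words having at most $k_{t_i}$ elements in total, and replace at most half of these elements by blanks. The result $\sigma$ is required to satisfy
$$\sigma(S)\le\frac{\lambda_{t_i}|\sigma|\,c(S)}{gV}\qquad\text{for all }S.\tag{4}$$
At least a $2^{-i}$ fraction of an $i$-word is non-blank, so its length is at most $2^ik_{t_i}$. A set $X$ is *$i$-free* if no $i$-word has all its elements in $X$. Subsets of $i$-free sets are $i$-free, and only the empty set is $0$-free.

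**Lemma 3.3.** *There is a set $Y$ with $\mathsf{LP}(Y)\le V$ such that $U\setminus Y$ is $I$-free.*

We first deduce the theorem from this lemma. Let $h=\lceil\log_2(g^{b_a}\ell^2)\rceil\lesssim\log\ell$.

**Claim 3.4.** *Let $i\ge1$, and let $X$ be $i$-free and disjoint from $N(\tau_0)$, with $|X|\le k_{t_i}$. A payment of at most $(h+1)gV$ on day $t_i$ covers all of $X$ except for a union of at most $h$ sets, each $(i-1)$-free.*

*Proof.* Take a maximal family of element-disjoint $(i-1)$-words in $X$. Set aside the rest of $X$, which is $(i-1)$-free. If the family is empty, stop.

Otherwise concatenate the family into a string $\sigma$. While some $S$ violates (4), buy $S$ and blank its entries. The payment for $S$ is at most $gV/|\sigma|$ per blanked entry, so the total is at most $gV$. More than half of the elements get blanked, since otherwise the final string would be an $i$-word in $X$.

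Repeat on the unblanked elements, for $h$ rounds in all. At most $2^{-h}k_{t_i}$ elements remain. Covering them one at a time costs at most $2^{-h}\lambda_{t_i}k_{t_i}\tau_0\le\mathsf{Opt}$. ∎

The strategy is the following.

> Day $0$: buy $\mathsf{Greedy}(Y\cup N(\tau_0))$.
>
> Day $t_i$, for $i=I,\dots,1$: the uncovered active elements form a union of at most $h^{I-i}$ sets, each $i$-free. Apply Claim 3.4 to each of them.

After day $t_1$ every active element is covered. By Claim 2.6 and Lemma 3.3, the first purchase costs $O_a(\log n)\mathsf{Opt}$. The others cost $O_a(gh^I)\mathsf{Opt}$. This proves Theorem 3.1.

**Proof of Lemma 3.3.** Consider the linear program
$$\min\Big\{\sum_Sc(S)x_S:\ x\ge0,\ \ \sum_Sx_S\,\sigma(S)\ge\sigma(U)\text{ for every $I$-word }\sigma\Big\}.$$
If its value is at most $V$, an optimal $x$ gives the required set $Y=\{e:\sum_{S\ni e}x_S\ge1\}$. Otherwise duality gives weights $y_\sigma\ge0$ with
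$$\sum_\sigma y_\sigma\sigma(S)\le c(S)\ \text{ for all }S,\qquad\sum_\sigma y_\sigma\sigma(U)>V.$$
We show that this forces $V\lesssim\mathsf{Opt}$, which is false for large $C$.

*A random string.* Let $L$ be the least power of two with $L\ge2^Ik_{t_I}$. The *block* of an $I$-word $\sigma$ consists of $\nu_\sigma=\lfloor L/|\sigma|\rfloor$ copies of $\sigma$, padded with blanks to length $L$. At least a $2^{-I-1}$ fraction of it is non-blank.

Draw this block with probability proportional to $y_\sigma/\nu_\sigma$. The normalizing sum exceeds $V/L$, so a random block has at most $Lc(S)/V$ entries in $S$ in expectation. Form a string by concatenating independent random blocks. Its length is specified below.

For each $i$, the non-blank entries of the string lie in disjoint copies of $i$-words, possibly with extra blanks. The copies meeting an interval of length $K$ have total length at most $K+2^{I+1}k_{t_i}$. By (4), every such interval has at most $w(K)c(S)$ entries in $S$, where
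$$w(K):=\min_{1\le i\le I}\frac{\lambda_{t_i}(K+2^{I+1}k_{t_i})}{gV}.$$
The function $w$ is increasing and unbounded, and $w(K)/K$ is nonincreasing. Also $w(1)\lesssim\kappa/V$.

Let $M_1=1$. For $1\le q<a$, let $M_{q+1}$ be the least power of two with $w(M_{q+1})\ge g^{a+q}w(M_q)$. Then $M_{q+1}\ge gM_q$, and
$$w(M_{q+1})\lesssim g^{b_q}\kappa/V\quad(0\le q<a),\qquad w(L)\lesssim g^{b_a}\kappa/V.\tag{5}$$
Put $M_{a+1}=\infty$.

For each day $j$, let $k'_j$ be $k_j$ rounded down to a power of two. Let $q_j$ be the least $q\ge0$ with $g^qk'_j\le M_{q+1}$, and put $K_j=g^{q_j}k'_j$. Then $K_0\ge\dots\ge K_T$, and $K_j\ge gM_{q_j}$ whenever $q_j\ge1$.

Give the string length $\max\{K_0,gM_a,L\}$. This is at most $n\ell^{O_a(1)}$, by (5) and the bounds $w(K)\ge K/(gV)$ and $\kappa\le n$.

*Thinning.* For a power of two $K$, cut the string into consecutive intervals of length $K$, called *$K$-windows*. In round $q=1,\dots,a$, every $gM_q$-window independently selects one of its $g$ subwindows of length $M_q$, uniformly at random. All windows refer to the original string. A position *survives* if it is selected in every round.

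Rounds above $q_j$ keep or discard a $K_j$-window as a whole. Each of the other rounds thins it by exactly the factor $g$. So a $K_j$-window contains either $0$ or $k'_j$ survivors.

With probability $1-o(1)$, the following hold for every set $S$ and every window, where $K$ is the length of the window and $Z$ is its number of entries in $S$.

- **(P1)** $Z\le2Kc(S)/V+2\ell\,w(L)c(S)$.
- **(P2)** If $1\le u\le a$ and $K\ge gM_u$, then at most $(2/g)^uZ+4\ell\,w(M_u)c(S)$ of these entries survive.

For (P1), the window either lies inside one block or is a union of independent blocks. Each block contributes at most $w(L)c(S)$, so the last bound in (1) applies.

For (P2), expose rounds $u,u-1,\dots,1$ in that order and ignore the others. If $Z'$ entries remain before a round, the number after it is a sum of independent terms, each at most $w(M_u)c(S)$, with mean $Z'/g$. By (1), it is at most $2Z'/g+2\ell\,w(M_u)c(S)$. Iterating gives (P2).

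Each application of (1) fails with probability at most $(mn)^{-2}$, and there are at most $mn\ell^{O_a(1)}$ applications.

The number of survivors is fixed, and all positions are equally likely to survive. So the non-blank fraction of the survivors has mean at least $2^{-I-1}$, and it is at least $2^{-I-2}$ with probability at least $2^{-I-2}$. Fix an outcome in which this holds together with (P1) and (P2).

**Claim 3.5.** *For every day $j$ and set $S$, the number of surviving entries from $S$ in any $K_j$-window is $\lesssim\lambda_jk_jc(S)/V$.*

*Proof.* Write $q=q_j$. There are three cases.

*Case 1: $\lambda_jk_j\ge g^{b_q}\kappa$ and $q<a$.* Here $K_j\le M_{q+1}$, so (5) gives the bound even before thinning.

*Case 2: $\lambda_jk_j<g^{b_q}\kappa$.* Then $q\ge1$. Take the least $i\ge1$ with $\lambda_jk_j\le g^{\gamma_i}\kappa$. We have $t_i\le j$ and $\gamma_i-\gamma_{i-1}\le q$. Hence $\lambda_{t_i}\le\lambda_j$ and $\lambda_{t_i}k_{t_i}\le g^q\lambda_jk_j$, which gives
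$$w(K_j)\lesssim g^{q-1}\lambda_jk_j/V.$$
This suffices when $q=1$. When $q\ge2$, apply (P2) with $u=q-1$, using $Z\le w(K_j)c(S)$ and
$$\ell\,w(M_{q-1})\le\ell\,w(M_q)/g^{a+q-1}\le w(K_j)/g^{q-1}.$$

*Case 3: $\lambda_jk_j\ge g^{b_a}\kappa$ and $q=a$.* By (P1) and (P2), the count is
$$\lesssim\big(k_j/V+\ell g^{-a}w(L)+\ell\,w(M_a)\big)c(S).$$
Each of the three terms is $\lesssim\lambda_jk_j/V$, by (5) and the bounds $\ell\le g^a$ and $a+b_{a-1}\le b_a$. ∎

Apply Lemma 3.2 to $\Phi^*$, taking the survivors as positions and grouping them by $K_j$-windows on day $j$. It gives $V\lesssim\mathsf{Opt}$, which completes the proof of Lemma 3.3. ∎

## 4 Lower Bounds for Strategies That Use Few Days

These bounds do not depend on any complexity assumption. The first matches Theorem 3.1.

**Theorem 4.1.** *For each integer $a\ge4$ there is $T=a\ln a-O(a)$ with the following property. For every integer $g\ge2$, some instance has $\log n=O_a(\log g)$, $\log m=O_a(g^{a-3}\log g)$ and $\mathsf{Opt}\le aT$, while every strategy using fewer than $T$ days costs at least $g$. In particular, such strategies cannot guarantee ratio $O_a(\log n+(\log m)^{1/a})$.*

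*Proof.* For $1\le r\le\lfloor a/2\rfloor-1$, create $n_r=\lfloor a/(r+1)\rfloor-1\ge1$ days of *rank* $r$. Number them $1,\dots,T$ in order of nonincreasing rank, so that $T=a\ln a-O(a)$. Write $r(j)$ for the rank of day $j$. Define
$$\lambda_j=g^j,\qquad K_T=g,\qquad K_{j-1}=g^{r(j)+1}K_j,$$
and let $k_j=K_j$ for $j\ge1$. The universe is a disjoint union of intervals $U_1,\dots,U_T$, each of length $K_0$. Every set will lie within one of them.

*The sets in $U_j$.* Put $h=r(j)$ and $d_h=j$. For $r<h$, let $d_r$ be the first day of rank $r$. Thus $d_h<\dots<d_1$. The *$1$-cells* are the single elements. For $r<h$, the *$(r+1)$-cells* are obtained by cutting $U_j$ into consecutive intervals of length $K_{d_r}$.

For $1\le r\le h$, an *$r$-set* is any union of $r$-cells that

- has at most $g^{r-1}K_{d_r}$ elements, and
- if $r<h$, occupies at most a $1/g$ fraction of every $(r+1)$-cell.

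Every $r$-set belongs to $\mathcal F$ and costs $g^{-d_r}$.

The number of cells in an $r$-set is at most $g^{r-1}\cdot g^{(r+1)(n_r-1)+r}=g^{(r+1)(n_r+1)-3}\le g^{a-3}$. Since $n=TK_0=g^{O_a(1)}$, the size bounds follow.

*A cheap strategy.* Within $U_j$, call an $r$-cell *heavy* if at least a $g^{1-r}$ fraction of it is active and uncovered. On day $d_r$, buy the union of the heavy $r$-cells. This union has at most $g^{r-1}K_{d_r}$ elements.

If $r<h$, the purchase on day $d_{r+1}$ left less than a $g^{-r}$ fraction of each $(r+1)$-cell active and uncovered. So the heavy $r$-cells occupy at most a $1/g$ fraction of that cell, and the union is indeed an $r$-set.

On day $d_1$, every uncovered active element is a heavy cell, so the strategy is feasible. Each purchase costs 1 after inflation. Therefore $\mathsf{Opt}\le aT$.

*Every day is needed.* Suppose a strategy does not use some day $j\ge1$. Take $U_j$ as the set of positions, and let $\mathcal P_v$ consist of consecutive intervals of length $K_v$. We check that for $v\ne j$, an $r$-set $S$ occupies at most a fraction $\lambda_vc(S)/g=g^{v-d_r-1}$ of each part.

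- If $v>d_r$, the bound is at least 1.
- If $v=d_r$, then $r<h$ and the part is an $(r+1)$-cell. The fraction is at most $1/g$.
- If $v<d_r$, put $\Delta=d_r-v$. The fraction is at most $g^{r-1}K_{d_r}/K_v\le g^{r-1-(r+1)\Delta}\le g^{-\Delta-1}$.

By Lemma 3.2, the strategy costs at least $g$. ∎

For two days there is a stronger bound.

**Theorem 4.2.** *There are arbitrarily large instances on which every thrifty strategy costs $\Omega(\ell/\log^3\ell)\,\mathsf{Opt}$.*

*Proof.* Let $T\ge2$, $g=2^{T-1}$ and $\lambda_j=g^j$. For $j\ge1$, put $B_j=(2g)^{T-j}$ and $k_j=2gB_j$. The universe consists of one special element, covered by a singleton of cost 1, and intervals $U_1,\dots,U_T$ of length $(2g)^{T+2}$. Color $U_j$ cyclically with $B_j$ colors. Every monochromatic subset of $U_j$ with at most $2g$ elements is a set of cost $1/(\lambda_jB_j)$. Then $\log n=O(\log^2g)$ and $\ell=O(g\log^2g)$.

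One strategy covers the special element on day 0. On day $j$ it covers the active part of $U_j$, using at most $k_j/(2g)+B_j=2B_j$ sets. Hence $\mathsf{Opt}\le2T+1$.

A strategy that does not use day 0 pays at least $g$ when the special element stays active. Suppose instead that it uses only days $0$ and $t$, where $t\ge1$. Put $j=t-1$ if $t\ge2$, and $j=T$ if $t=1$. Apply Lemma 3.2 to $U_j$, with $\mathcal P_0=\{U_j\}$ and with consecutive intervals of length $k_v$ on each day $v\ge1$.

- On day 0, a set $S$ occupies a fraction at most $(2g)^{-T-1}\le c(S)/g$.
- If $t\ge2$, a part on day $t$ contains each color once. The fraction is at most $1/B_j=\lambda_tc(S)/g$.
- If $t=1$, the fraction on day 1 is at most $2g/k_1=(2g)^{1-T}=\lambda_1c(S)/g$.

So the strategy costs at least $g$, and $g/(2T+1)=\Omega(\ell/\log^3\ell)$. ∎

## Appendix A: Hardness of Finding a Strategy

The $\Omega(\log m/\log\log m)$ hardness is due to [6]. Our algorithm outputs a strategy without estimating $\mathsf{Opt}$, so we prove the bound for that task. The proof uses the pruning of the self-reduction tree familiar from P-selective sets [10].

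**Theorem A.1.** *There is an absolute constant $c_0>0$ with the following property. Let $f$ be an integer function computable in time polynomial in $f(n)$, with $n\le f(n)\le2^{(\log n)^{O(1)}}$. Unless NP has quasi-polynomial-time algorithms, no deterministic polynomial-time algorithm finds strategies with ratio $c_0\log m/\log\log m$, even when $T=1$ and $m=f(n)$.*

*Proof.* We use the following form of Label Cover [5, 9]. Given $g\ge2$, a 3CNF formula of size at most $N$ can be converted in time $N^{O(\log g)}$ into a bipartite graph $(V,W,E)$ with a map $\pi_{vw}:\Sigma\to\Sigma$ on each edge. The graph is regular on $V$, and its degrees and $|\Sigma|$ are $g^{O(1)}$. A labeling satisfies $vw$ if $\pi_{vw}$ maps the label of $v$ to that of $w$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise every labeling satisfies less than a $g^{-4}$ fraction of the edges.

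Apply this to a list of $g$ formulas. By taking disjoint copies, we may assume $k/2\le|V_i|\le k$ for a common $k$. The universe is the disjoint union of the parts $U_i=V_i\times\Sigma$. Each $U_i$ is itself a set of cost $k$. A subset of $U_i$ with at most $g$ pairs $(v,\alpha)$ is a set of cost 1 if either

- all its pairs have the same $v$, or
- all its vertices $v$ have a common neighbor $w$, and the values $\pi_{vw}(\alpha)$ are distinct.

Put $k_1=k$ and $\lambda_1=g$.

Suppose formula $i$ is unsatisfiable. Then every $X\subseteq U_i$ with $|X|\ge k/g^2$ contains a unit-cost set of size $g$. Otherwise each $v$ has fewer than $g$ labels in $X$, so $X$ touches at least $|V_i|/g^3$ vertices. Also, each $w$ receives fewer than $g$ distinct projected values. Label each touched $v$ from $X$, and label each $w$ by a random value that it receives. This satisfies a $g^{-4}$ fraction of the edges in expectation, a contradiction. Hence every $X\subseteq U_i$ can be covered at cost at most $|X|/g+k/g^2$.

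Suppose formula $i$ is satisfiable. A perfect labeling then gives between $k/2$ and $k$ elements of $U_i$, no two of which share a unit-cost set.

Now run an algorithm with ratio below $g/12$, and let $U_i$ be a part on which it spends least on day 0. We claim that formula $i$ is not the only satisfiable one. If it were, buying $U_i$ on day 0 would give
$$\mathsf{Opt}\le k+g\,(k/g+g\cdot k/g^2)=3k.$$
But the algorithm either spends at least $k/4$ on each of the $g$ parts, or leaves at least $k/4$ elements of the perfect labeling for day 1. In both cases its strategy costs at least $gk/4$, a contradiction.

So formula $i$ can be deleted without changing whether the list contains a satisfiable formula. To decide a formula of size $N$, branch on its variables one at a time, and after each branching prune the list to fewer than $g$ formulas. This takes $O(gN)$ calls to the algorithm.

Finally, take $n=2^{\lceil\log_2N\rceil^2}$, $m=f(n)$ and $g=\lfloor13c_0\log m/\log\log m\rfloor$. The construction has $N^{O(\log g)}=n^{o(1)}$ elements. For small $c_0$ it has $n^{o(1)}g^{O(g)}<m$ sets. Add dummy elements, and zero-cost sets that cover them, to reach exactly $n$ elements and $m$ sets. The assumed ratio is below $g/12$ for large $N$, and the total running time is quasi-polynomial in $N$. ∎
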